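\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Regularized theta lifts: a local proof]{Regularized theta lifts and $(1,1)$-currents:\\ a local proof of Garcia's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia showed that automorphic Green functions on special divisors, viewed as $(1,1)$-currents on a GSpin Shimura variety, are cohomologous to regularized theta lifts for $(Sp_4,O(V))$. We give a short proof, for compact and noncompact varieties alike. It takes place in a small ball of the symmetric domain and consists of one residue computation and one estimate for a lattice sum.
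\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Much of what is known about special cycles on orthogonal Shimura varieties has been learned from theta series. \citet{KM} used them to describe the cohomology classes of these cycles, and the regularized lifts of \citet{Borcherds} and \citet{Bruinier} for $(SL_2,O(V))$ produce Green functions for special divisors. Such Green functions were also obtained as Poincar\'e series by \citet{OT}; see \citep{CTY} for a recent analogue in higher rank.

A Green function that lives on a special divisor can be pushed forward to a $(1,1)$-current on the ambient variety. Currents of this shape occur as regulators of higher Chow cycles (see e.g.\ \citep{Ma}). \citet{Garcia,GarciaANT} discovered that, modulo exact currents, they are regularized theta lifts for $(Sp_4,O(V))$. Our purpose is to give a simpler proof of his theorem, which we now recall. Statement numbers and normalizations refer to \citep{Garcia}.

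Let $F$ be a totally real field of degree $d$ and let $n\geq 2$ be even. Fix a quadratic space $V$ over $F$ that has signature $(n,2)$ at one real place and is positive definite at the others. Put $H=Res_{F/\Q}GSpin(V)$, and let $X_K$ be the Shimura variety of neat level $K\subset H(\A_f)$. Fix also a totally positive definite matrix $T\in Sym_2(F)$ and a $K$-invariant Schwartz function $\varphi\in\mathcal{S}(V(\A_f)^2)$. These data determine two objects. The first is a current $[\Phi(T,\varphi)_K]$, a finite weighted sum of pushforwards of Green functions (Section \ref{ss:green}). The second is the iterated integral
\begin{equation}\label{eq:lift}
(\mathcal{M}_T(s),\theta(\cdot;\varphi)_K)^{reg}=\int_{A(\R)^0}\int_{N(F)\backslash N(\A_F)}\mathcal{M}_T(\mathbf{n}\mathbf{a},s)\,\theta(\mathbf{n}\mathbf{a};\varphi)_K\,d\mathbf{n}\,d\mathbf{a}
\end{equation}
of a product of Whittaker functions against a theta series valued in $(1,1)$-forms (Section \ref{ss:lift}). Here $A$ is the diagonal torus of $Sp_4$ and $N$ is the unipotent radical of the Siegel parabolic.

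\begin{theorem}[{\citealp[Theorem 1.1]{Garcia}}]\label{thm:main}
Let $s_0=(n-1)/2$.
\begin{enumerate}
\item If $\re(s)>d(n+2)$, then \eqref{eq:lift} converges on a dense open subset of $X_K$ of full measure, and its value is a locally integrable $(1,1)$-form $\Phi(T,\varphi,s)_K$ on $X_K$.
\item The class of $[\Phi(T,\varphi,s)_K]$ in $\tilde{\mathcal{D}}^{1,1}(X_K)=\mathcal{D}^{1,1}(X_K)/(\im\partial+\im\db)$ continues meromorphically to $s\in\CC$, and in this quotient
\[
CT_{s=s_0}[\Phi(T,\varphi,s)_K]=[\Phi(T,\varphi)_K].
\]
\end{enumerate}
\end{theorem}

Our $\mathcal{M}_T$ is a constant multiple of the one printed in \citep{Garcia}. The scalar has to be corrected for the last equality to hold exactly; Remark \ref{rem:constant} gives the result in both normalizations.

The only earlier proof we know is Garcia's. It splits the lift into Poincar\'e series and unfolds each of them to a quotient of the symmetric domain of infinite volume. Test forms do not have compact support there, so the behaviour at infinity must be controlled. Integrability is proved using comparison of triangles in nonpositive curvature, bounds on volume growth, tubular neighbourhoods and the finiteness of the volume of special cycles \citep[Lemmas 3.7, 3.8, Proposition 3.9]{Garcia}. These tools are used again to apply Stokes's theorem along an exhaustion \citep[Proposition 3.12]{Garcia}.

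We avoid all of these steps by pulling the \emph{currents} back to the symmetric domain and testing them in a small ball. Only finitely many of the relevant divisors meet the ball, and all other vectors contribute factors whose $\mathcal{C}^2$ norms are summable. A local residue formula can therefore be summed term by term. The result is an equality of currents
\begin{equation}\label{eq:main}
[\Phi(T,\varphi,s)_K]=[\Psi(T,\varphi,s)_K]-\db[\eta],
\end{equation}
where $\eta$ is an explicit $(1,0)$-form and $[\Psi(T,\varphi,s)_K]$ is the family whose constant term defines $[\Phi(T,\varphi)_K]$. Garcia's route also gives integrability over the whole of a noncompact $X_K$; this is not part of the theorem, and we do not reprove it.

No result proved in \citep{Garcia} is used below. Apart from standard facts on Shimura varieties and Euler's hypergeometric integrals, we quote only the construction of automorphic Green functions by meromorphic continuation (Theorem \ref{thm:OT}). It is needed already to define $[\Phi(T,\varphi)_K]$, and Garcia quotes it in the same form.

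Several ideas are borrowed. The forms $\eta_{v,w}$ below, their expression through Laplace transforms and the idea of taking their residue are Garcia's. So is the comparison with a product of two lattice sums, which he makes away from the singularities \citep[Proposition 3.6]{Garcia}. Our point is that it can also be made across them, and that this renders the global analysis unnecessary. Proving an identity of currents on the domain and then summing over a lattice is how \citet{KudlaAnnals} and \citet{GS} treat their Green currents, and the residue formula is of the kind used for star products by \citet{GilletSoule}.

\subsection{Outline of the paper}
Section \ref{s:shimura} recalls the facts about $X_K$ and its special cycles that we need. The Green currents are defined in Section \ref{ss:green}, and Section \ref{ss:laplace} writes their kernel as a Laplace transform. The residue formula is proved in Section \ref{ss:residue} and summed in Section \ref{ss:sum}. Section \ref{ss:lift} identifies the sum with \eqref{eq:lift} and deduces the theorem.

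\subsection{Notation}
\begin{itemize}
\item A locally integrable form $\xi$ defines the current $[\xi](\alpha)=\int\xi\wedge\alpha$. If $\xi$ has type $(1,0)$, then $\db[\xi](\alpha)=\int\xi\wedge\db\alpha$. By $\db\xi$ we mean the pointwise derivative, taken where $\xi$ is smooth.
\item $CT$ denotes the constant term of a Laurent expansion. As in \citep{Garcia}, a meromorphic continuation in $\tilde{\mathcal{D}}^{1,1}$ is given by a meromorphic family of currents that represents the classes for $\re(s)\gg0$. By the identity theorem, its values on closed test forms do not depend on the family chosen.
\item $\psi$ is the standard character of $F\backslash\A_F$, equal to $e^{2\pi ix}$ at each real place.
\item The real places are numbered so that $V$ is indefinite at the first. The completion of $V$ at the $i$-th place is $V_i$, and $u_i$ is the image there of a vector or scalar $u$.
\end{itemize}

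\section{Shimura varieties and their special cycles}\label{s:shimura}

\subsection{Connected components}
A reference for this section is \citep{KudlaDuke}. Let $Q$ be the quadratic form on $V$ and $\langle\cdot,\cdot\rangle$ the bilinear form with $\langle u,u\rangle=2Q(u)$. The space $\D$ of oriented negative planes $z\subset V_1$ is identified with
\[
\{[Z]\in\mathbb{P}(V_1\otimes\CC)\mid\langle Z,Z\rangle=0,\ \langle Z,\overline{Z}\rangle<0\},
\]
where $z$ is spanned by the real and imaginary parts of $Z$. Let $\D^+$ be one of its two components, with stabilizer $H_+(\Q)$ in $H(\Q)$. The components of $X_K=H(\Q)\backslash(\D\times H(\A_f))/K$ are the quotients
\[
X_\Gamma=\Gamma\backslash\D^+,\qquad \Gamma=\text{the image of }H_+(\Q)\cap hKh^{-1}\text{ in }SO(V),
\]
embedded by $z\mapsto(z,h)$, with $h\in H(\A_f)$. Theorem \ref{thm:main} can be checked on each component, so we fix $h$ and $\Gamma$. Since $K$ is neat, $\D^+\to X_\Gamma$ is a covering map. Hence local integrability of forms and equality of currents on $X_\Gamma$ can both be checked locally on $\D^+$.

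\subsection{Special cycles}\label{ss:cycles}
For $u\in V\otimes_\Q\R$, let $u_z$ be the projection of $u_1$ to $z$ and put
\[
R(u,z)=-Q(u_z)=\frac{|\langle u_1,Z\rangle|^2}{|\langle Z,\overline{Z}\rangle|}.
\]
This is a quadratic form in $u$ with coefficients smooth in $z$, and the majorant
\begin{equation}\label{eq:majorant}
Q(u_1)+\dots+Q(u_d)+2R(u,z)
\end{equation}
is positive definite. If $u\in V$ has totally positive norm, then $R(u,\cdot)$ vanishes on the divisor $\D_u^+=\{z\in\D^+\mid z\perp u_1\}$. We write $\delta_u$ for integration over $\D_u^+$, and $\Gamma_u$ for the stabilizer of $u$. The natural map $f_u:\Gamma_u\backslash\D_u^+\to X_\Gamma$ is proper.

Choose $Z$ locally as a holomorphic function of $z$, and put $\zeta_u=\langle u_1,Z\rangle$. The tangent space at $z$ is $Z^\perp/\CC Z\cong z^\perp\otimes\CC$, and for $z\in\D_u^+$ the differential $d\zeta_u$ is the functional $\langle u_1,\cdot\rangle$ on it. This gives the following transversality property.
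\begin{itemize}
\item[$(*)$] If $v,w\in V$ span a totally positive definite plane, then those of $\zeta_v,\zeta_w$ that vanish at a given point belong to a system of holomorphic coordinates there.
\end{itemize}

Write $T=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$, and let $T(v,w)$ be one half of the Gram matrix of $v,w$. Put $\varphi_h(v,w)=\varphi(h^{-1}v,h^{-1}w)$, a bounded $\Gamma$-invariant function, and
\[
\Omega_T=\{(v,w)\in V^2\mid T(v,w)=T\},\qquad S=\{(v,w)\in\Omega_T\mid\varphi_h(v,w)\neq0\}.
\]
The set $\Gamma\backslash S$ is finite; it indexes the terms of Kudla's weighted cycle $Z(T,\varphi)$ on $X_\Gamma$ \citep[\S5]{KudlaDuke}. Let $\Lambda\subset V$ be the set of vectors that occur in a pair of $S$. Each $u\in\Lambda$ has $Q(u)\in\{a,c\}$. As $\varphi$ has compact support, $\Lambda$ lies in a lattice of the space $V\otimes_\Q\R$, which has dimension $d(n+2)$.

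\section{Green currents and the theta lift}

Throughout this section we write
\[
p=\frac{s+s_0}{2},\qquad q=\frac{s-s_0}{2}+1,\qquad\lambda=1-\frac{b_1^2}{a_1c_1}>0.
\]

\subsection{Green currents on special divisors}\label{ss:green}
For $\re(s)>s_0$ and $r>0$, let
\begin{equation}\label{eq:g}
g(r)=-\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)}\,(1+r)^{-p}\,{}_2F_1\Big(p,q;p+q;\frac{1}{1+r}\Big).
\end{equation}
For $u\in\Lambda$, define
\[
r_u(z)=\frac{R(u,z)}{\lambda Q(u_1)},\qquad g_u(z)=g(r_u(z)).
\]
The function $g_u$ is smooth off $\D_u^+$, and $g_{\gamma u}(\gamma z)=g_u(z)$ for $\gamma\in\Gamma$.

Let $(v,w)\in S$, with stabilizer $\Gamma_{v,w}$, and let $w'$ be the projection of $w_1$ to $v_1^\perp$. Then $Q(w')=\lambda c_1$, and on $\D_v^+$ we have $(1+r_w)^{-1}=Q(w')/Q(w'_{z^\perp})$. Thus the restriction of $g_w$ to $\D_v^+$ is twice the secondary spherical function attached to $w'$ in \citep[(2.5.3)]{OT}. Applied to the quadratic space $v^\perp$, the theory of automorphic Green functions says the following.

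\begin{theorem}[{\citealp[Proposition 3.1.1, Theorem 6.3.1]{OT}; \citealp[Theorems 5.12, 5.14]{Bruinier}}]\label{thm:OT}
For $\re(s)>s_0$, the series
\[
G(v,w,s)_\Gamma=\sum_{\gamma\in\Gamma_v/\Gamma_{v,w}}g_{\gamma w}\big|_{\D_v^+}
\]
converges absolutely almost everywhere to an integrable function on $\Gamma_v\backslash\D_v^+$. The associated current continues meromorphically to $s\in\CC$. Its constant term at $s_0$ is given by a Green function $G(v,w)_\Gamma$ for the image of $\D_v^+\cap\D_w^+$.
\end{theorem}

\begin{definition}\label{def:currents}
On the component $X_\Gamma$, put
\begin{align*}
[\Psi(T,\varphi,s)_K]&=2\pi i\sum_{(v,w)\in\Gamma\backslash S}\varphi_h(v,w)\,(f_v)_*[G(v,w,s)_\Gamma],\\
[\Phi(T,\varphi)_K]&=2\pi i\sum_{(v,w)\in\Gamma\backslash S}\varphi_h(v,w)\,(f_v)_*[G(v,w)_\Gamma].
\end{align*}
\end{definition}

\begin{remark}
The second sum is the one in \citep[\S\S3.6--3.7]{Garcia}, indexed differently. There one fixes $x_0\in\Omega_T$, with stabilizer $H_0\subset H$, and takes one term for each connected component of the adelic special cycles attached to $x_0$. These components are indexed by $H_0(\Q)\backslash(\pi_0(\D)\times H(\A_f))/K$, and the class of $(\D^\pm,\xi)$ has weight $\varphi(\xi^{-1}x_0)$. The classes lying over $X_\Gamma$ are those of $(\gamma\D^+,\gamma h)$ with $\gamma\in H_0(\Q)\backslash H(\Q)/\Gamma$. Such a class contributes the term of the pair $\gamma^{-1}x_0$, with weight $\varphi_h(\gamma^{-1}x_0)$. By Witt's theorem, these pairs run once through $\Gamma\backslash\Omega_T$. This includes the case $n=2$.
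\end{remark}

\subsection{The function $g$ as a Laplace transform}\label{ss:laplace}
Until the proof of Theorem \ref{thm:main} we fix $s$ with $\re(s)>d(n+2)$; implied constants may depend on it. Then
\[
2\re(p)>d(n+2),\qquad\re(q)>2.
\]
For $x>0$, define
\begin{equation}\label{eq:mu}
\mu(x)=\frac{x^p}{\Gamma(p)}\int_0^1e^{-xt}t^{p-1}(1-t)^{q-1}dt=\frac{\Gamma(q)}{\Gamma(p+q)}\,x^pe^{-x}\,{}_1F_1(q;p+q;x).
\end{equation}
The second equality is Euler's integral for ${}_1F_1$ \citep[Chapter 9]{Lebedev}. The first shows that $\mu(x)=O(x^{\re(p)})$ on $(0,\infty)$. Integrating first in $x$ and using Euler's integral for ${}_2F_1$, we get
\begin{equation}\label{eq:laplace}
\int_0^\infty\mu(x)e^{-xr}\frac{dx}{x}=\int_0^1\frac{t^{p-1}(1-t)^{q-1}}{(t+r)^p}\,dt=-g(r).
\end{equation}

\begin{lemma}\label{lem:E}
The function $E(r)=g(r)-\log r$ satisfies $E'(r)=O(r^{-1/2})$ and $E''(r)=O(r^{-3/2})$ on $(0,\infty)$. In particular, it is bounded near $0$.
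\end{lemma}

\begin{proof}
Let $\chi(t)=(1-t)^{q-1}$ for $0\leq t<1$ and $\chi(t)=0$ for $t\geq1$. Since $\re(q)>2$, this function is Lipschitz, and so
\[
\mu(x)-1=\frac{1}{\Gamma(p)}\int_0^\infty e^{-t}t^{p-1}\big(\chi(t/x)-\chi(0)\big)dt=O(x^{-1}).
\]
As $\mu$ is bounded on $(0,1]$, we have $\mu(x)-1=O(x^{-1/2})$ on all of $(0,\infty)$. Insert this bound in the formulas
\[
E'(r)=\int_0^\infty(\mu(x)-1)e^{-xr}dx,\qquad E''(r)=-\int_0^\infty(\mu(x)-1)\,x\,e^{-xr}dx,
\]
which follow by differentiating \eqref{eq:laplace}.
\end{proof}

\subsection{A residue formula on $\D^+$}\label{ss:residue}
We measure forms with any smooth hermitian metric on $\D^+$. For $u\in\Lambda$ and $(v,w)\in S$, put
\[
J_u=|g_u|+|dg_u|+|\db\partial g_u|,\qquad\eta_{v,w}=g_w\,\partial g_v.
\]
By the Leibniz rule, $|\eta_{v,w}|+|\db\eta_{v,w}|=O(J_vJ_w)$, uniformly in $(v,w)$.

\begin{lemma}\label{lem:residue}
Let $(v,w)\in S$. Then $J_v$, $J_w$ and $J_vJ_w$ are locally integrable on $\D^+$, the function $g_w$ is locally integrable on $\D_v^+$, and
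\begin{equation}\label{eq:residue}
\db[\eta_{v,w}]=[\db\eta_{v,w}]+2\pi i\,g_w\delta_v.
\end{equation}
\end{lemma}

\begin{proof}
All assertions are local, so we work in a small chart as in $(*)$. For $u\in\{v,w\}$ we have $r_u=e^{\ell}|\zeta_u|^2$ with $\ell$ smooth. Hence $dr_u=O(|\zeta_u|)$ and
\[
g_u=\log|\zeta_u|^2+\ell+E(r_u).
\]
By Lemma \ref{lem:E} and the chain rule, $E(r_u)$ and its first derivatives are bounded, and its second derivatives are $O(|\zeta_u|^{-1})$. Since $\db\partial\log|\zeta_u|^2=0$ off $\D_u^+$, it follows that
\begin{equation}\label{eq:local}
\partial g_u=\frac{d\zeta_u}{\zeta_u}+O(1),\qquad J_u=O(|\zeta_u|^{-1}).
\end{equation}
The function $|\zeta|^{-1}$ is locally integrable on $\CC$, so $(*)$ gives all the claims of integrability.

Let $\alpha$ be a smooth $(n-1,n-1)$-form with compact support in the chart. Stokes's theorem on $\{|\zeta_v|\geq\rho\}$ and \eqref{eq:local} give
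\[
\int_{\D^+}d(\partial g_v\wedge\alpha)=-\lim_{\rho\to0}\int_{|\zeta_v|=\rho}\partial g_v\wedge\alpha=-2\pi i\int_{\D_v^+}\alpha,
\]
where the circles are oriented counterclockwise. Apply this with the smooth form $g(r_w+\epsilon)\alpha$ in place of $\alpha$, for $0<\epsilon\leq1$. On bounded intervals, Lemma \ref{lem:E} gives $g(r)=O(r^{-1/2})$ and $g'(r)=O(r^{-1})$. Thus $g(r_w+\epsilon)$ and its differential are $O(|\zeta_w|^{-1})$, uniformly in $\epsilon$. The integrands over $\D^+$ and $\D_v^+$ are therefore dominated by multiples of $|\zeta_v\zeta_w|^{-1}$ and $|\zeta_w|^{-1}$. Letting $\epsilon\to0$, we obtain
\[
\int_{\D^+}d(\eta_{v,w}\wedge\alpha)=-2\pi i\int_{\D_v^+}g_w\,\alpha.
\]
As $\eta_{v,w}\wedge\alpha$ has type $(n,n-1)$, the integrand on the left is $\db\eta_{v,w}\wedge\alpha-\eta_{v,w}\wedge\db\alpha$. This proves \eqref{eq:residue}.
\end{proof}

\subsection{Currents on $X_\Gamma$}\label{ss:sum}
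We now sum \eqref{eq:residue} over $S$. Let $B\subset\D^+$ be a compact coordinate ball. Call $u\in\Lambda$ \emph{singular} on $B$ if $\D_u^+$ meets $B$, and \emph{regular} otherwise.

\begin{lemma}\label{lem:sum}
Only finitely many $u\in\Lambda$ are singular on $B$, and
\begin{equation}\label{eq:sum}
\sum_{u\ \mathrm{regular}}\ \int_0^\infty|\mu(x)|\,\|e^{-xr_u}\|_{\mathcal{C}^2(B)}\frac{dx}{x}<\infty.
\end{equation}
In particular, $C_B:=\sum_{u\ \mathrm{regular}}\sup_BJ_u$ is finite.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $V\otimes_\Q\R$. The form \eqref{eq:majorant} is positive definite, uniformly for $z\in B$, and $Q$ takes at most two values on $\Lambda$. Since $\Lambda$ lies in a lattice, there is an $\epsilon>0$ such that
\[
r_u\geq\epsilon|u|^2\quad\text{on }B
\]
for all but finitely many $u\in\Lambda$. This proves the first claim. After decreasing $\epsilon$, the inequality holds for every regular $u$. Also $\|r_u\|_{\mathcal{C}^2(B)}=O(|u|^2)$, because $R$ is quadratic in $u$. So the integral in \eqref{eq:sum} is at most a constant times
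\[
\int_0^\infty x^{\re(p)}(1+x|u|^2)^2e^{-\epsilon x|u|^2}\frac{dx}{x}=O(|u|^{-2\re(p)}).
\]
This is summable, as $2\re(p)$ exceeds the rank $d(n+2)$ of the lattice. The last claim follows from \eqref{eq:laplace}.
\end{proof}

By the lemma, the divisors $\D_u^+$ with $u\in\Lambda$ form a locally finite family. The complement $\mathcal{U}$ of their union is thus open, dense, $\Gamma$-invariant and of full measure.

\begin{proposition}\label{prop:currents}
The series
\[
\eta=\sum_{(v,w)\in S}\varphi_h(v,w)\,\eta_{v,w},\qquad\Phi=-\sum_{(v,w)\in S}\varphi_h(v,w)\,\db\eta_{v,w}
\]
converge absolutely on $\mathcal{U}$ and in $L^1_{loc}(\D^+)$. They descend to $X_\Gamma$, where
\[
[\Phi]=[\Psi(T,\varphi,s)_K]-\db[\eta].
\]
\end{proposition}

\begin{proof}
Sort the pairs in $S$ according to which of their entries are singular on $B$. On $B$ this gives
\[
\sum_{(v,w)\in S}J_vJ_w\ \leq\ C_B^2+2C_B\sum_{u\ \mathrm{singular}}J_u+\sum_{\substack{(v,w)\in S\\ v,w\ \mathrm{singular}}}J_vJ_w.
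\]
The right side has finitely many terms. Each is finite on $B\cap\mathcal{U}$, and integrable on $B$ by Lemma \ref{lem:residue}. This proves the convergence. The sums descend because $\Gamma$ permutes their terms.

The series $\sum_S\varphi_h(v,w)g_w\delta_v$ converges absolutely on $B$ for the same reason. Only the finitely many singular $v$ contribute. For each of them the regular $w$ contribute at most $C_B$ to $\sum|g_w|$, and the finitely many other $g_w$ are integrable on $B\cap\D_v^+$. Summing \eqref{eq:residue}, we therefore get
\begin{equation}\label{eq:upstairs}
[\Phi]+\db[\eta]=2\pi i\sum_{(v,w)\in S}\varphi_h(v,w)\,g_w\delta_v\qquad\text{on }\D^+.
\end{equation}
Finally, the pullback of $(f_v)_*[G(v,w,s)_\Gamma]$ along the covering $\D^+\to X_\Gamma$ is
\[
\sum_{\gamma\in\Gamma/\Gamma_v}\gamma_*\big(G(v,w,s)_\Gamma\,\delta_v\big)=\sum_{\gamma\in\Gamma/\Gamma_{v,w}}g_{\gamma w}\,\delta_{\gamma v},
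\]
a sum over the $\Gamma$-orbit of $(v,w)$. Hence the right side of \eqref{eq:upstairs} is the pullback of $[\Psi(T,\varphi,s)_K]$.
\end{proof}

\subsection{The regularized theta lift}\label{ss:lift}
It remains to recall the ingredients of \eqref{eq:lift} from \citep[\S3.8]{Garcia} and to check that the integral equals $\Phi$. Let $\kappa=(n+2)/2$, and write
\[
\mathbf{n}=\begin{pmatrix}1_2&X\\&1_2\end{pmatrix},\qquad\mathbf{a}=\mathrm{diag}(y^{1/2},t^{1/2},y^{-1/2},t^{-1/2}),
\]
with $X\in Sym_2(\A_F)$ and $y,t\in\R_{>0}^d$. The Haar measure $d\mathbf{n}$ gives volume one to $N(F)\backslash N(\A_F)$, and $d\mathbf{a}=\prod_i(y_it_i)^{-2}dy_i\,dt_i$. Put
\begin{align*}
\varphi^0(u,z)&=e^{-2\pi(Q(u_1)+2R(u,z))},\\
\varphi_\infty(v,w,z)&=\db\big(\varphi^0(w,z)\,\partial\varphi^0(v,z)\big)\prod_{i=2}^de^{-2\pi(Q(v_i)+Q(w_i))}.
\end{align*}
The Weil representation attaches a theta series to $\varphi\otimes\varphi_\infty$. On $X_\Gamma$ it is given by
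\begin{equation}\label{eq:theta}
\theta(\mathbf{n}\mathbf{a};\varphi)_K=\prod_{i=1}^d(y_it_i)^{\kappa/2}\sum_{(v,w)\in V^2}\psi\big(\tr(T(v,w)X)\big)\,\varphi_h(v,w)\,\varphi_\infty(y^{1/2}v,t^{1/2}w,z).
\end{equation}

Let $k=1-s_0$, and let $M_{-k/2,s/2}(x)=e^{-x/2}x^{(s+1)/2}\,{}_1F_1(q;s+1;x)$ be the Whittaker function. For $\tau,m>0$, put
\begin{align*}
M(\tau)&=-\frac{\Gamma(q)}{2\Gamma(s+1)}\,(4\pi\lambda\tau)^{-k/2}M_{-k/2,s/2}(4\pi\lambda\tau)\,e^{2\pi(1-\lambda)\tau},\\
W_m(\tau)&=\frac{(4\pi m)^{\kappa-1}}{\Gamma(\kappa-1)}\,\tau^{\kappa/2}e^{-2\pi m\tau}.
\end{align*}
Since $p+q=s+1$ and $s+1-k=2p$, formula \eqref{eq:mu} and the gamma integral give
\begin{equation}\label{eq:MW}
M(\tau)e^{-2\pi\tau}=-\tfrac12\,\mu(4\pi\lambda\tau),\qquad\int_0^\infty W_m(\tau)\,\tau^{\kappa/2}e^{-2\pi m\tau}\frac{d\tau}{\tau^2}=1.
\end{equation}

\begin{definition}\label{def:M}
The function to be lifted is
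\[
\mathcal{M}_T(\mathbf{n}\mathbf{a},s)=-4\,\overline{\psi(\tr(TX))}\,M(a_1y_1)M(c_1t_1)\,(y_1t_1)^{1-\kappa/2}\prod_{i=2}^dW_{a_i}(y_i)W_{c_i}(t_i).
\]
\end{definition}

In Garcia's notation, $M(a_1y_1)=M_{\sigma_1(T)}(y_1,s)$ and $M(c_1t_1)=M_{\sigma_1(T)^\iota}(t_1,s)$.

\begin{proposition}\label{prop:lift}
At every point of $\mathcal{U}$, the integral \eqref{eq:lift} converges and equals $\Phi$.
\end{proposition}

\begin{proof}
For fixed $\mathbf{a}$, the series \eqref{eq:theta} converges absolutely and uniformly in $\mathbf{n}$, since $\varphi_\infty$ is a Schwartz function of $(v,w)$. The inner integral therefore retains exactly the terms with $(v,w)\in S$. In these terms each place $i\geq2$ contributes a positive factor that does not depend on $(v,w)$, and its integral is $1$ by \eqref{eq:MW}. At the first place, substitute $x=4\pi\lambda a_1y_1$ and $x'=4\pi\lambda c_1t_1$. Again by \eqref{eq:MW},
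\[
M(a_1y_1)\,\varphi^0(y^{1/2}v,z)=-\tfrac12\mu(x)e^{-xr_v},\qquad M(c_1t_1)\,\varphi^0(t^{1/2}w,z)=-\tfrac12\mu(x')e^{-x'r_w}.
\]
So \eqref{eq:lift} becomes
\[
-\int_0^\infty\!\!\int_0^\infty\sum_{(v,w)\in S}\varphi_h(v,w)\,\mu(x)\mu(x')\,\db\big(e^{-x'r_w}\,\partial e^{-xr_v}\big)\frac{dx}{x}\frac{dx'}{x'}.
\]
On a ball $B\subset\mathcal{U}$ every $u\in\Lambda$ is regular. With absolute values inserted, this expression is then bounded by a constant times the square of \eqref{eq:sum}. We may thus integrate term by term and interchange integrals with derivatives. By \eqref{eq:laplace}, the result is $-\sum_S\varphi_h(v,w)\,\db(g_w\partial g_v)=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:currents} and \ref{prop:lift} give part (1) and the identity \eqref{eq:main}. For $\re(s)>d(n+2)$, the class of $[\Phi(T,\varphi,s)_K]$ is therefore represented by $[\Psi(T,\varphi,s)_K]$. By Definition \ref{def:currents}, the latter is a finite linear combination of proper pushforwards of the currents in Theorem \ref{thm:OT}. So it continues meromorphically to $\CC$, with constant term $[\Phi(T,\varphi)_K]$ at $s_0$. This is part (2).
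\end{proof}

\begin{remark}\label{rem:constant}
In place of the scalar $-4$ in Definition \ref{def:M}, \citet[Definition 3.20]{Garcia} has $2$ for $n>2$ and $1$ for $n=2$. With those scalars, Theorem \ref{thm:main} holds with $[\Phi(T,\varphi)_K]$ multiplied by $-1/2$ and $-1/4$ respectively, and is otherwise unchanged. The factor $-1/2$ arises as follows. Garcia's function $\phi(v,w,z,s)$ is $\frac12g_v$, so the polar part of $\partial\phi$ is $\frac12\,d\zeta_v/\zeta_v$. Written for $\phi$, the residue term in \eqref{eq:residue} has coefficient $\pi i$, whereas $-2\pi i$ is used in the proof of \citep[Proposition 3.12]{Garcia}.
\end{remark}

\end{document}
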